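\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\begin{document}

\title{Collapse of fronts for the QG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We extend the double exponential bound of C\'ordoba and Fefferman to
quasi-geostrophic fronts that are not semi-uniform. Collapse at time $T$ is
ruled out even if the ratio of the largest to the smallest thickness grows like
$e^{c/(T-t)}$, with $c$ small. These rates are optimal among bounds that use only
the $L^1\cap L^\infty$ norm of the solution. Some hypothesis on the front is
necessary: we construct a smooth solution on the plane, bounded in
$L^1\cap L^\infty$, in which two level curves collapse onto a half-line in finite
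time. The small scales that cause the collapse come from spatial infinity.

\section{Introduction}

Constantin, Majda and Tabak \cite{CMT} asked whether the quasi-geostrophic
equation can form a sharp front in finite time. C\'ordoba \cite{C} excluded the
closing of a simple hyperbolic saddle. For two general level curves there are two
results of C\'ordoba and Fefferman. In \cite{CF2} they excluded collapse along an
arc when the maximal speed between the curves is integrable in time. In \cite{CF}
they assumed instead that the front is \emph{semi-uniform}, that is, that the
ratio $K(t)$ of its largest to its smallest thickness stays bounded. They proved
that the thickness is then at least $e^{-e^{At+B}}$.

Later work on the collision of curves concerns patches. Gancedo and Strain
\cite{GS} obtained a double exponential bound under control of the curvature.
Kiselev and Luo \cite{KL} and Jeon and Zlato\v s \cite{JZ} excluded splashes of
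regular patches for the generalized equation. For level curves with no such
control, \cite{CF} and \cite{CF2} are the best results we know. They leave two
questions: can the double exponential be improved, and can the hypotheses be
dropped?

Theorem 1 below holds for every front. It replaces $At$ by a multiple of
$\int_0^t(1+\log K)$, and it shows that a front collapsing at time $T$ must
already have area $O(e^{-c/(T-t)})$ over its middle half at time $t$. Theorem 2 is
the analogue for the Euler equation. Theorem 3 shows that the rates in Theorem 1,
and hence the double exponential of \cite{CF}, are attained. As in Denisov's
example for the Euler equation \cite{D}, the solution there depends on the time
interval. Theorem 4, our main result, gives a single smooth solution that forms a
sharp front in the sense of \cite{CF2}. Its datum is smooth, bounded and
integrable, but has finer and finer scales near infinity. It therefore does not
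settle the regularity problem for periodic or Schwartz data.

The examples rest on the known fact that the fluid runs along a front of
thickness $\delta$ with speed of order $\log(1/\delta)$; see \cite{HS}. We borrow
several other ideas. The approximation of the velocity by an integral over the
larger scales comes from Kiselev and \v Sver\'ak \cite{KS}, and the use of profiles
varying slowly in the logarithm of the scale from Elgindi \cite{E}. Fefferman and
Rodrigo \cite{FR} used analyticity to construct thin fronts for a time independent
of their thickness. Infinitely many separated pieces are superposed by Bourgain
and Li \cite{BL}, by C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}, and by Chen
and Zhang \cite{CZ}.

Let $\Omega=\R^2$ or $\R^2/\Z^2$, let $0\le t<T^*\le\infty$, and write
$\nabla^\perp=(-\p_2,\p_1)$.

\begin{center}\underline{The Quasi-geostrophic (QG) Equation}\end{center}
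\[
(\p_t+u\cdot\nabla)\theta=0,\qquad u=\nabla^\perp\psi,\qquad
\psi=(-\Delta)^{-1/2}\theta .
\]

\begin{center}\underline{The Two-Dimensional Euler Equation}\end{center}
\[
(\p_t+u\cdot\nabla)\omega=0,\qquad u=\nabla^\perp\psi,\qquad
\psi=(-\Delta)^{-1}\omega .
\]

By a solution we mean a smooth solution whose scalar is bounded in
$L^1\cap L^\infty$, uniformly in time. We use the standard local theory for QG
(see \cite{CMT}). A datum in $H^m$, $m\ge3$, has a unique local solution in $H^m$.
This solution depends continuously on the datum and continues as long as its $H^3$
norm is bounded.

\section{Results}

A \emph{front} over $[a,b]$ is a pair of arcs $x_2=\phi_\pm(x_1,t)$, with
$\phi_-<\phi_+$ in $C^1([a,b]\times[0,T^*))$, that move with the fluid:
\[
\p_t\phi_\pm=u_2-u_1\p_1\phi_\pm=\frac{\p}{\p x_1}\big(\psi(x_1,\phi_\pm(x_1,t),t)\big).
\]
This holds for level curves of the scalar that are \emph{regular}, meaning that
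its gradient does not vanish on them. The thickness is $\delta=\phi_+-\phi_-$, and
$K(t)=\max\delta/\min\delta$. Put $L=b-a$, $x_0=(a+b)/2$ and
\[
m(r,t)=\int_{x_0-r}^{x_0+r}\delta(x_1,t)\,dx_1,\qquad 0<r\le L/2 .
\]
As in \cite{CF}, this area changes only through the flux at the two ends:
\begin{equation}\label{flux}
\p_t m=\Big[\psi(x_1,\phi_+,t)-\psi(x_1,\phi_-,t)\Big]_{x_1=x_0-r}^{x_1=x_0+r}.
\end{equation}

We compare the area of the front with the area of its middle half:
\[
S(t)=m(L/2,t),\qquad S_0(t)=m(L/4,t),\qquad N(t)=\log\frac{S(t)}{S_0(t)} .
\]
Clearly $N\le\log 2K$. Unlike $K$, the index $N$ may stay bounded while the arcs
pinch.

Let $\ell(z)=1+\log^+(1/z)$. For QG we have the estimate (see \cite{C,CF})
\begin{equation}\label{loglip}
|\psi(x,t)-\psi(y,t)|\le M\,|x-y|\,\ell(|x-y|),
\end{equation}
where $M$ depends only on the bound for $\theta$ in $L^1\cap L^\infty$.

\begin{Thm}
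Every front of a QG solution satisfies, with $B=\log\ell(S_0(0))$,
\begin{equation}\label{main}
S(t)>\exp\Big(-\exp\Big(B+Mt+\frac{4M}{L}\int_0^tN\Big)\Big),\qquad 0\le t<T^*.
\end{equation}
If $T=T^*<\infty$ and $\liminf_{t\to T}S(t)=0$, then for all $t$ near $T$
\begin{equation}\label{nec}
S_0(t)\le C\exp\Big(-\frac{L}{4M(T-t)}\Big),\qquad
\int_0^tN\ge\frac{L}{8M}\log\frac1{T-t}-C .
\end{equation}
In particular there is no collapse at time $T$ if $K(t)\le Ce^{c/(T-t)}$ with
$c<L/(8M)$.
\end{Thm}

Since $\min\delta\ge S/(LK)$, the case of bounded $K$ is Theorem 1 of \cite{CF}.

\medskip\noindent Proof:
We have $\ell(\delta)\le\ell(m)+\log^+(m/\delta)$ and
$\delta\log^+(m/\delta)\le m/e$. Also $\p_rm$ is the sum of the thicknesses at the
two ends. So (\ref{flux}) and (\ref{loglip}) give
\begin{equation}\label{HJ}
|\p_tm|\le M\big(\ell(m)\,\p_rm+m\big).
\end{equation}
Let $H(m)=\int_m^1dz/(z\ell(z))$. This function is decreasing, and equals
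$\log\ell(m)$ for $m\le1$. By (\ref{HJ}),
\begin{equation}\label{Heq}
\p_tH(m)\le M(\p_r\log m+1).
\end{equation}
Average over $L/4\le r\le L/2$ and integrate in time. As $m$ increases with $r$,
we get $H(S(t))\le H(S_0(0))+Mt+\frac{4M}L\int_0^tN$, which implies (\ref{main}).

Now assume $\liminf S=0$. Following \cite{CF2}, we let the endpoints move. Fix
$r_0<L/2$ and $t_0<T$, and set
\[
\mu=\tfrac12e^{-MT}m(r_0,t_0),\qquad r(t)=r_0+M\ell(\mu)(t-t_0).
\]
While $r(t)\le L/2$ and $m(r(t),t)\ge\mu$, (\ref{HJ}) gives
$\frac d{dt}m(r(t),t)\ge-Mm$. Hence $m(r(t),t)\ge2\mu$ as long as $r(t)\le L/2$.
So $r(t)$ must reach $L/2$ before time $T$, and
\[
\ell\big(\tfrac12e^{-MT}m(r_0,t_0)\big)\ge\frac{L/2-r_0}{M(T-t_0)} .
\]
The choice $r_0=L/4$ gives the first part of (\ref{nec}). We also find
$H(m(r,t))\ge\log\frac1{T-t}-C$ for $r\le3L/8$ and $t$ near $T$. Averaging
(\ref{Heq}) over $L/4\le r\le3L/8$ gives the second part. \qed

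\begin{Thm}
Every front of a 2D Euler solution satisfies
$S(t)\ge S_0(0)\exp\big(-\frac{4M}L\int_0^tN\big)$, where $M=\sup|u|$ is controlled
by the norm of the vorticity in $L^1\cap L^\infty$.
\end{Thm}

Indeed, (\ref{flux}) now gives $|\p_t\log m|\le M\p_r\log m$, and we average as
before. We return to QG and show that Theorem 1 is optimal up to constants.

\begin{Thm}
Let $V>0$ be smooth on $[-1,T^*)$ with $V(0)=2$. Assume that $k=V'/V$ is positive
and nondecreasing, and that $k\le V$. For each $T<T^*$ there is a periodic QG
solution on $[0,T]$, with $|\theta|\le2$, that has a front over $[0,1/2]$ with
\[
\delta(x_1,0)\ge\frac1{20},\qquad K(t)\le e^{2k(t)},\qquad
\delta(x_1,t)\le\exp\Big(-\exp\int_0^tk\Big).
\]
The two arcs are regular level curves whose temperatures differ by more than $3$.
\end{Thm}

The choice $V=2e^{\kappa t}$, $0<\kappa\le1/2$, gives semi-uniform fronts with
$K\le e^{2\kappa}$ and $\delta\le e^{-e^{\kappa t}}$. The choice $V=2/(1-t)$ gives
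$K\le e^{2/(1-t)}$ and $\delta\le e^{-1/(1-t)}$, which matches (\ref{nec}).

\medskip\noindent Proof:
By its Fourier series, $\bar\theta=-\frac\pi2\,{\rm sgn}\sin2\pi x_2$ has the
velocity $(\log|\cot\pi x_2|,0)$. The speed is $v$ at the height
$y(v)=\frac1\pi\arctan e^{-v}$. Fix $T'\in(T,T^*)$ and consider the arc
\[
\Gamma=\{(-\tau V(\tau),\,y(V(\tau))):-1\le\tau\le T'\}.
\]
It is embedded in the torus, being a graph $x_1=\xi(x_2)$. In the covering plane,
its point with label $\tau$ reaches the abscissa $x_1$ at the time
$t=\tau+x_1/V(\tau)$. Let $0\le x_1\le1/2$. Since $-1\le(1/V)'<0$, this function of
$\tau$ has derivative at least $1/2$, is negative at $-1$, and exceeds $T$ at $T'$.
It thus defines $\tau(x_1,t)$ for $0\le t\le T$. So $\Gamma$ and its mirror image
produce a front of thickness $2y(V(\tau))$.

From $0\le t-\tau\le1/(2V(\tau))$ we obtain
\[
V(t)/2\le V(\tau)\le V(t),\qquad V(t)-V(\tau)\le k(t)V(t)(t-\tau)\le k(t).
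\]
As $|(\log y)'|\le1$, this front has $K\le e^{k(t)}$. Moreover
$\delta\le\frac2\pi e^{-V(t)/2}$ and $\delta(x_1,0)\ge2y(2)>1/20$. The required
inequalities are therefore strict. They persist, with the graph property, under
$C^1$ small changes of the velocity near the moving arcs.

Replace $\bar\theta$ by an odd mollification at a small scale. This is a smooth
steady solution, equal to $-\pi/2$ near $\Gamma$, and the change in the velocity
is $C^1$ small at the heights of $\Gamma$. Next extend $\xi$ smoothly, and add to
the datum the odd extension of
\[
\e\chi(x_2)\big(1+\sin2\pi(x_1-\xi(x_2))\big),
\]
where $\chi\in C_c^\infty(0,1/2)$ equals $1$ near those heights. For small $\e$ the
solution exists on $[0,T]$ and is as close as we like in $H^3$ to the steady one.
Now $\Gamma$ and its mirror image are regular level curves, at the levels
$\mp(\pi/2-\e)$. \qed

\begin{Thm}
There are a QG solution $\theta\in C^\infty(\R^2\times[0,1))$, bounded in
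$L^1\cap L^\infty$, a number $a$, and a smooth function $\phi>0$ on
$[a,\infty)\times[0,1)$ with the following properties. The curves
$x_2=\pm\phi(x_1,t)$ are regular level curves of $\theta$ at the level $0$, and
\[
\lim_{t\to1}\ \sup_{x_1\ge a}\phi(x_1,t)=0 .
\]
\end{Thm}

\noindent Proof:
If $\theta(x,t)$ is a solution, so is $-\theta(x,1-t)$. We therefore construct a
solution that is smooth for $0<t\le1$ and whose front collapses as $t\to0$. It is
odd in $x_2$. We obtain it by adding infinitely many thin layers along the axis
$x_2=0$, each of which drives the fluid on the axis faster to the right. In the
limit the flow stretches the negative half of the axis over the whole axis
instantly, and it drags a nearby level curve along.

\medskip\noindent\emph{Step 1. Function spaces.}
We identify odd functions with their restrictions to $x_2>0$. There we use the
coordinates $(x_1,s)$, with $s=-\log x_2$, and write $Z=(\p_1,\p_s)$ and
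$T_\tau f(x_1,s)=f(x_1,s+\tau)$. Let $u[f]=\nabla^\perp(-\Delta)^{-1/2}f$. For odd
$f$, incompressibility gives $u[f]\cdot\nabla=A[f]\cdot Z$, where
\begin{equation}\label{A}
A_1[f]=u_1[f],\qquad
A_2[f]=-\frac{u_2[f]}{x_2}=\int_0^\infty e^{-\tau}\,T_\tau\p_1u_1[f]\,d\tau .
\end{equation}
Let $|f|_j$ be the norm of $f$ in $L^2(dx_1ds)$ on the strip $j\le s<j+1$. Define
\[
\|f\|_X=\sum_{j\in\Z}|f|_j+\|f\|_{L^2(dx_1dx_2)},\qquad \|f\|_Y=\sup_j|f|_j,
\]
\[
\|f\|_{X^k_\rho}=\sum_{|\beta|\le k}\sum_\alpha\frac{\rho^{|\alpha|}}{\alpha!}
\|Z^{\alpha+\beta}f\|_X\qquad(0\le\rho\le1/4),
\]
and likewise $Y^k_\rho$. We omit $\rho$ when it is $0$. Note that
$X^2\subset Y^2\subset L^\infty$. Constants in this step do not depend on $\rho$.
The Leibniz rule and the product inequality for $H^k$ on each strip give, for
$k\ge3$,
\begin{equation}\label{prod}
\|gf\|_{X^k_\rho}\le C\|g\|_{Y^k_\rho}\|f\|_{X^{k-1}_\rho}
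+C\|g\|_{Y^{k-1}_\rho}\|f\|_{X^k_\rho}.
\end{equation}
Separating the terms with $|\alpha|\ge2$ gives
\begin{equation}\label{split}
\|f\|_{X^k_\rho}\le C\|f\|_{X^{k+1}}+C\rho^2\|f\|_{X^{k+2}_\rho}.
\end{equation}
Let $J_\rho$ be convolution in $(x_1,s)$ with
$\mathcal G=(4\pi\rho^2)^{-1}e^{-(x_1^2+s^2)/4\rho^2}$. We have
$\int|Z^\alpha\mathcal G|e^{|s|}\le C^{|\alpha|+1}\rho^{-|\alpha|}\sqrt{\alpha!}$.
The operator $T_\tau$ has norm at most $2e^{|\tau|}$ on $X$ and at most $2$ on $Y$,
and $\p_2T_\tau=e^{-\tau}T_\tau\p_2$. Hence
\begin{equation}\label{moll}
\begin{gathered}
\|J_\rho f\|_{X^k_\rho}\le C\|f\|_{X^k},\qquad
\|\p_2J_\rho f\|_{Y^k_\rho}\le C\|\p_2f\|_{Y^k},\\
\|J_\rho f-f\|_{X^k}\le C\rho^2\|f\|_{X^{k+2}}.
\end{gathered}
\end{equation}

\begin{Lm}
For odd $f$,
\[
\|u_1[f]\|_{Y^k_\rho}+\|u_2[f]\|_{X^k_\rho}\le C\|f\|_{X^k_\rho},\qquad
\|A_2[f]\|_{Y^k_\rho}\le C\|f\|_{X^{k+1}_\rho}.
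\]
\end{Lm}

\noindent Proof:
Let $R$ be one of the two Riesz transforms $f\mapsto u_1[f]$, $f\mapsto u_2[f]$,
with kernel $\mathcal K$. Suppose $f$ lives on the strip $i$ and its mirror image.
Then
\[
|Rf|_j\le C\min(1,e^{j-i})\,|f|_i .
\]
For $|i-j|\le1$ this is the boundedness of $R$ on $L^2$. Otherwise it follows from
Young's inequality in $x_1$, since $\int|\mathcal K(x_1,z)|dx_1\le C/|z|$. The
kernel of $u_2$ is even in $z$, and $\int|\p_z\mathcal K|dx_1\le C/z^2$. As $f$ is
odd, this gives $|u_2[f]|_j\le Ce^{i-j}|f|_i$ for $j\ge i+2$. Summing over $i$, we
see that $u_1:X\to Y$ and $u_2:X\to X$ are bounded.

The operator $R_\tau=T_\tau RT_{-\tau}$ has kernel
$e^{-\tau}\mathcal K(x_1,e^{-\tau}z)$, and its symbol is that of $R$ at
$(\xi_1,e^\tau\xi_2)$. Both are holomorphic for $|\tau|\le3/4$, and the argument
above applies uniformly there. So $R^{(i)}=\p_\tau^iR_\tau|_{\tau=0}$ has norm at
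most $C(4/3)^ii!$ between the same spaces. Differentiating $T_\tau R=R_\tau T_\tau$
gives $\p_s^jRf=\sum_i\binom jiR^{(i)}\p_s^{j-i}f$, while $\p_1$ commutes with $R$.
Summation proves the first estimate. The second follows from (\ref{A}). \qed

\medskip\noindent\emph{Step 2. A model for one layer.}
Let $U(x_1,t)$ be the velocity already present on the axis. A layer will be
described by a profile $\Theta(x_1,\sigma,t)$ solving
\begin{equation}\label{model}
\p_t\Theta+(U+W)\p_1\Theta=0,\qquad
W(x_1,\sigma,t)=\int_{-\infty}^\sigma\Theta(x_1,\sigma',t)\,d\sigma'.
\end{equation}

\begin{Lm}
Let $U$ and all its derivatives be bounded on $\R\times[0,1]$. Let $p<p'$ and
$n\ge1$. Then (\ref{model}) has a smooth solution $\Theta\ge0$, with compact
support in $\R\times(1,2)\times[0,1]$ and supported in $x_1\ge p$ at $t=0$, such
that the trajectory of $U+W(\cdot,2,\cdot)$ starting at $p'$ has velocity at
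least $n$.
\end{Lm}

\noindent Proof:
Put $\Sigma=n+\|U\|_\infty$ and $p''=p'+\Sigma+2\|U\|_\infty$. Take the datum
$h(x_1)g(\sigma)$, where $0\le g\in C_c^\infty(1,2)$ has integral $\Sigma$, and
$h\in C_c^\infty(p,\infty)$ satisfies
\[
0\le h\le1,\qquad h=1\ \text{ on }[p',p''],\qquad h'\ge-\kappa .
\]
The map $\Theta\mapsto W$ loses no derivatives. So iteration along characteristics
gives a smooth local solution, which continues while $\p_1\Theta$ is bounded. It
satisfies $0\le\Theta\le g$ and $0\le W\le\Sigma$.

Along characteristics, $q=\p_1\Theta$ obeys $\dot q=-(\p_1U+\p_1W)q$. As long as
$q\ge-1$ everywhere we have $\p_1W\ge-1$. Then $q$ keeps its sign and grows at most
by the factor $\exp(1+\|\p_1U\|_\infty)$. For small $\kappa$ this keeps $q$ bounded
and $q\ge-1/2$, so the solution exists on $[0,1]$.

Let $\gamma_\sigma$ be the characteristic from $p'$ at level $\sigma$. Since $W$ is
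nondecreasing in $\sigma$, we have $\gamma_\sigma\le\gamma_2$. The characteristics
from $p''$ stay to the right of $\gamma_2$, by the choice of $p''$. Hence
$\Theta(\gamma_2(t),\sigma,t)=g(\sigma)$, and $\dot\gamma_2=U+\Sigma\ge n$. \qed

\medskip\noindent\emph{Step 3. Adding a layer to a solution.}
Call an odd QG solution on $[0,1]$ \emph{admissible} if it is bounded in $H^m$ and
in $X^m$ for every $m$, and its datum lies in $L^1\cap X^0_\rho$ for some $\rho>0$.

Let $\theta$ be admissible, with velocity $u$ and flow $\Phi$, and let
$U=u_1|_{x_2=0}$. Let $\Theta$ be given by Lemma 2, or let $\Theta=0$ with $p$
arbitrary. Let $\gamma(t)$ be the trajectory of $U$ from $p$. Define the odd
function $\eta$ and the mollifier $J$ by
\[
\eta=-\frac\pi2\,\e\,\Theta(x_1,\e s,t),\qquad J=J_{\rho_0},\qquad\rho_0=\e^{2/3}.
\]
Finally, let $f_\e$ be odd functions that are $O(\e)$ in $L^1$, $H^m$ and
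$X^m_{1/4}$ for every $m$.

\begin{Lm}
For small $\e$, the datum $\theta(0)+J\eta(0)+f_\e$ has an admissible solution
$\theta^\e$. Let $u^\e$ be its velocity and $\Phi^\e$ its flow. As $\e\to0$:
\begin{itemize}
\item[(a)] $\theta^\e\to\theta$ uniformly and in every $C^j([0,1];L^2)$, and
$\theta^\e(0)\to\theta(0)$ in $L^1$.
\item[(b)] $u^\e_1(x_1,0,t)\to U(x_1,t)+W(x_1,2,t)$ uniformly.
\item[(c)] $(\theta^\e,u^\e)\to(\theta,u)$ with all space derivatives, uniformly on
compact subsets of $\R^2\times[0,1]$ that avoid $\{x_2=0,\ x_1\ge\gamma(t)\}$.
Hence $\Phi^\e\to\Phi$ in $C^1$, uniformly in $t$, on compact sets that avoid
$[p,\infty)\times\{0\}$.
\item[(d)] Let $\nu=\exp(-\e^{-3/2})$. There is $c>0$ such that, for
$0\le x_2\le\nu$, $|\mu|\le\nu$ and $0\le t\le1$,
\[
(\p_1+\mu\p_2)\Phi^\e_1(x,t)\ge c,\qquad |\Phi^\e(x,t)-\Phi^\e((x_1,0),t)|\le\e .
\]
\end{itemize}
\end{Lm}

\noindent Proof:
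All constants are independent of $\e$ and $t$.

\smallskip\emph{The approximate solution.}
Since $\eta$ occupies $O(1/\e)$ strips, $\eta=O(1)$ and $\p_s\eta=O(\e)$ in every
$X^m$. We claim that
\begin{equation}\label{vel}
u_1[\eta]=W(x_1,\e s,t)+O(\e)\quad\text{in every }Y^m .
\end{equation}
Let $\mathcal H$ be the Hilbert transform in $x_2$. In the variable $s$,
\begin{align*}
\mathcal H\eta&=\e\ {\rm p.v.}\!\int_\R\frac{\Theta(x_1,\e(s-\tau),t)}{1-e^{-2\tau}}\,d\tau\\
&=W+\e\int_0^\infty
\frac{\Theta(x_1,\e(s-\tau),t)-\Theta(x_1,\e(s+\tau),t)}{e^{2\tau}-1}\,d\tau ,
\end{align*}
and the last term is $O(\e^2)$ in $Y^m$. The symbol of $u_1-\mathcal H$ is bounded
by $\min(1,|\xi_1/\xi_2|)$. The Cauchy--Schwarz inequality in $\xi_2$ then gives
\[
\sup_{x_2}\|u_1[\eta]-\mathcal H\eta\|_{L^2(dx_1)}
\le C\big(\|\eta\|_{L^2(\R^2)}+\|\p_1\eta\|_{L^2(\R^2)}\big)\le Ce^{-1/(2\e)} .
\]
By Lemma 1 this difference is also bounded in every $Y^m$. Interpolation on each
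strip proves (\ref{vel}).

Let $\bar\theta=\theta+\eta$. By (\ref{model}),
\begin{align*}
\p_t\bar\theta+A[\bar\theta]\cdot Z\bar\theta
={}&(u_1-U)\p_1\eta+(u_1[\eta]-W)\p_1\eta\\
&+A_2[\bar\theta]\p_s\eta+A[\eta]\cdot Z\theta .
\end{align*}
Each term is $O(\e)$ in every $X^m$. For the first, $Z^\alpha(u_1-U)=O(e^{-s})$, and
$s\ge1/\e$ on the support of $\eta$. For the next two we use (\ref{prod}),
(\ref{vel}) and Lemma 1. For the last, $A[\eta]$ is $O(\e)$ on the strips
$j\le1/(2\e)$, by (\ref{vel}) and (\ref{A}). On the other strips it is $O(1)$, and
$|Z^\alpha\theta|_j\le Ce^{-j}$ because $\theta$ is odd and lies in every $H^m$.

Set $v=J\bar\theta$ and $\mathcal E=\p_tv+A[v]\cdot Zv$. By (\ref{moll}), both
$\mathcal E$ and $\theta(0)-J\theta(0)$ are $O(\e+\rho_0^2)$ in every $X^m$ and
$O(1)$ in every $X^m_{\rho_0}$. By (\ref{split}) they are $O(\e)$ in every
$X^m_{\rho_0}$.

\smallskip\emph{The correction.}
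We look for a solution $v+r$, where $r(0)=\theta(0)-J\theta(0)+f_\e$ and
\begin{equation}\label{req}
\p_tr+A[v]\cdot Zr=-\mathcal E-A[r]\cdot Zv-A[r]\cdot Zr .
\end{equation}
We use a Cauchy--Kowalevski argument. Fix $k\ge4$, let $\rho(t)=\rho_0e^{-\lambda t}$,
and write $\|\cdot\|$ for the norm of $X^k_{\rho(t)}$. We have
\[
A[r]\cdot Zv=u_1[r]\,\p_1v+u_2[r]\,\p_2J\theta+A_2[r]\,\p_sJ\eta .
\]
Here $\p_2\theta$ is bounded in $Y^k$: for $x_2\le1$ use the $H^m$ bounds, and for
$x_2\ge1$ use $\p_2=-e^s\p_s$. So only the last term loses a derivative, and its
coefficient is $O(\e)$. By Lemma 1, (\ref{prod}) and (\ref{moll}),
\begin{equation}\label{bil}
\begin{aligned}
\|A[r]\cdot Zv\|&\le C\|r\|+C\e\|Zr\|,\\
\|A[r]\cdot Zr'\|&\le C(\|r\|+\|Zr\|)\|r'\|+C\|r\|\,\|Zr'\| .
\end{aligned}
\end{equation}
Define
\[
\mathcal N(r)=\sup_te^{-\lambda t}\|r\|
+\lambda\int_0^1e^{-\lambda t}\big(\|r\|+\rho\|Zr\|\big)dt .
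\]
We claim that, for large $\lambda$, the solution of $\p_tr+A[v]\cdot Zr=F$ satisfies
\begin{equation}\label{lin}
\mathcal N(r)\le C\|r(0)\|+C\int_0^1e^{-\lambda t}\|F\|\,dt ,
\end{equation}
with $C$ independent of $\lambda$. Indeed, $A[v]$ and each of its $Z$ derivatives
are bounded. Its flow in the $(x_1,s)$ plane thus has bounded displacement and
bounded derivatives, and acts boundedly on $X^k$. Let
$b_\alpha=e^{-\lambda t}\rho^{|\alpha|}/\alpha!$ and $r_\alpha=b_\alpha Z^\alpha r$.
Then
\[
\big(\p_t+A[v]\cdot Z+\lambda(1+|\alpha|)\big)r_\alpha
=F_\alpha:=b_\alpha\big(Z^\alpha F-[Z^\alpha,A[v]]\cdot Zr\big).
\]
Duhamel's formula gives
\[
\sup_t\|r_\alpha\|_{X^k}+\lambda(1+|\alpha|)\int_0^1\|r_\alpha\|_{X^k}
\le C\|r_\alpha(0)\|_{X^k}+C\int_0^1\|F_\alpha\|_{X^k}.
\]
We sum over $|\alpha|\le n$. Since
$\sum_{\beta\ne0}\frac{\rho^{|\beta|}}{\beta!}\|Z^\beta A[v]\|_{Y^k}\le C\rho$, the
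commutators contribute at most
$C\sum_{|\alpha|\le n}|\alpha|\int_0^1\|r_\alpha\|_{X^k}$. For large $\lambda$ this is
absorbed on the left. Letting $n\to\infty$ proves (\ref{lin}).

Let $\mathcal Tr$ solve the linear problem with the given datum and with the right
side of (\ref{req}). By (\ref{bil}) and (\ref{lin}),
\[
\mathcal N(\mathcal Tr)\le C\e
+C\Big(\frac1\lambda+\frac{e^\lambda\e}{\rho_0}\Big)\mathcal N(r)
+\frac{Ce^{2\lambda}}{\rho_0}\,\mathcal N(r)^2,
\]
with the corresponding bound for differences. Fix $\lambda$ large. Since
$\e/\rho_0\to0$, the map $\mathcal T$ is a contraction of a ball of radius $O(\e)$
when $\e$ is small. Its fixed point solves (\ref{req}), and lies in every $X^m$
because $\rho(1)>0$.

Let $\theta^\e$ be the local classical solution with the same datum, which lies in
every $H^m$. The difference $w=v+r-\theta^\e$ solves
$\p_tw+u[v+r]\cdot\nabla w=-u[w]\cdot\nabla\theta^\e$ in $x_2>0$, and $u[v+r]$ is
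bounded with $|u_2[v+r]|\le Cx_2$. The $L^2$ energy estimate gives $w=0$. So, for
each $k$ and all small $\e$,
\begin{equation}\label{close}
\theta^\e=\theta+\eta+O(\e)\ \text{ in }X^k,\qquad
u_1^\e=u_1+W+O(\e)\ \text{ in }Y^k,
\end{equation}
as long as $\theta^\e$ exists.

\smallskip\emph{Regularity across the axis.}
Lebesgue norms now refer to $dx_1dx_2$, and $2\le q<\infty$. By (\ref{close}) and
Lemma 1, the functions $\p_1^j\theta^\e$ and $\p_1^ju^\e$, $j\le2$, are bounded in
$L^2\cap L^\infty$. Let $D_t=\p_t+u^\e\cdot\nabla$. Because
$\p_2u_2^\e=-\p_1u_1^\e$, each component of $D_t\nabla^m\theta^\e$ is a sum of terms
\begin{equation}\label{terms}
\nabla^iF\,\nabla^jG,\qquad i+j=m-1,
\end{equation}
with $F$ a component of $\nabla(\theta^\e,u^\e)$ and $G$ a component of
$\p_1(\theta^\e,u^\e)$. The factor $G$ is bounded. We will also use
\begin{equation}\label{mixed}
\|\p_1\p_2g\|_{3q/2}\le C\|\p_1^2g\|_{3q}^{1/2}\,\|\p_2^2g\|_q^{1/2}.
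\end{equation}
This follows by applying the Cauchy--Schwarz and H\"older inequalities to the
two-parameter Littlewood--Paley square function.

Let $E=\|\nabla^m\theta^\e\|_q$, so that $\|\nabla^mu^\e\|_q\le CE$. We bound $E$ by
induction on $m$, for all $q$ at once.
\begin{itemize}
\item For $m=1$, $E'\le CE$.
\item For $m=2$, (\ref{mixed}) gives $\|\nabla G\|_{3q/2}\le C(1+E^{1/2})$. So
$E'\le CE+C\|\nabla\theta^\e\|_{3q}(1+E^{1/2})$.
\item For $m\ge3$, $F$ is bounded, by the case $m=2$, $q=4$. The terms with $i=0$
or $j=0$ are linear in $E$. The others are products of two derivatives of order
less than $m$, each already bounded in $L^{2q}$.
\end{itemize}
For fixed $\e$ these bounds show that $\theta^\e$ exists on $[0,1]$ and is
admissible. The datum has norm at most $e^{C/\e}$ in $W^{2,q}$, so the first two
cases also give
\begin{equation}\label{grad}
\|\nabla u^\e\|_\infty\le e^{C/\e}.
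\end{equation}
Statements (a) and (b) follow from (\ref{close}). For the time derivatives in (a),
note that the equation bounds each $\p_t^j\theta^\e$ in $X$, and interpolate in time.

\smallskip\emph{Proof of (c).}
By (a), it suffices to bound the derivatives of $\theta^\e$ locally, uniformly in
$\e$. Those of $u^\e$ then follow from the pseudolocality of the Riesz transforms.
Fix $d>0$. On $|x_2|\ge d$, all derivatives of $\theta^\e$ are bounded in
$L^2\cap L^\infty$, by (\ref{close}).

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$
on $[2,\infty)$. Put $\Lambda=1+2\|\nabla u\|_\infty$ and
\[
\zeta_d=\chi\big(e^{-\Lambda t}(\gamma(t)-x_1)/d\big).
\]
Since $W\ge0$, (\ref{close}) gives $u_1^\e\ge u_1-C\e$. Where
$|x_2|\le d\le\gamma-x_1$, we thus have $\dot\gamma-u_1^\e\le\Lambda(\gamma-x_1)$ for
small $\e$. Therefore $D_t\zeta_d\le0$ on $|x_2|\le d$.

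We repeat the induction with $E=\|\zeta_d\nabla^m\theta^\e\|_q$, for all $d$ and $q$
at once. In $\frac d{dt}E^q$, the term containing $D_t\zeta_d$ is bounded above by a
constant. As $\zeta_{d/4}=1$ within distance $d/2$ of the support of $\zeta_d$, the
derivatives of order less than $m$ are already bounded there in every $L^q$.
Calder\'on's theorem, that $[\zeta,R]\nabla$ is bounded on $L^q$ for Lipschitz
$\zeta$, gives
\[
\|\zeta_d\nabla^mu^\e\|_q
\le C\big(E+\|\zeta_{d/4}\theta^\e\|_{W^{m-1,q}}+\|\theta^\e\|_q\big)\le C(1+E).
\]
For $m=2$ we apply (\ref{mixed}) to $\zeta_d\theta^\e$ and $\zeta_du^\e$, using that
$\zeta_d$ does not depend on $x_2$. In each of the three cases, $\zeta_d$ times
(\ref{terms}) is $O(1+E)$ in $L^q$. Hence $\frac d{dt}E^q\le C(1+E^q)$.

It remains to bound $E(0)$. If $D$ is the distance in $(x_1,s)$ to the support of
$\eta(0)$, then
\begin{equation}\label{tail}
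|Z^\alpha J\eta(0)|\le C_\alpha\exp\big(-\tfrac14D^2\e^{-4/3}\big).
\end{equation}
Ordinary derivatives of order $m$ cost a further factor $Ce^{m(2/\e+D)}$. Since
$D\ge d$ on the support of $\zeta_d(\cdot,0)$, the contribution of $J\eta(0)$ to
$E(0)$ tends to $0$. This proves (c).

\smallskip\emph{Proof of (d).}
By (\ref{close}) and Lemma 1, $|u_2^\e|+|\p_1u_2^\e|\le Cx_2$ and
$|\p_1u_1^\e|\le C$. So the trajectory from $x$ stays below the height $C\nu$. By
(\ref{grad}) and Gronwall's lemma, it stays within $Ce^{C/\e}\nu\le\e$ of the
trajectory from $(x_1,0)$. The slope $\mu(t)$ of the vector
$(\p_1+\mu\p_2)\Phi^\e$ satisfies
\[
|\dot\mu|\le C\nu+C|\mu|+e^{C/\e}\mu^2 ,
\]
so it remains $O(\nu)$. The first component of this vector then has a bounded
logarithmic derivative. This completes the proof of Lemma 3. \qed

\medskip\noindent\emph{Step 4. Iteration.}
Let $P$ be the odd function given for $x_2>0$ by
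\[
P=w_0\exp\big(-x_1^2-(1+s^2)^{5/8}\big).
\]
It is smooth across the axis, and holomorphic for $|{\rm Im}\,s|\le1/2$, where it
decays faster than any exponential. So each of $\e P$, $\e x_1P$ and
$(e^{-\e^2s}-1)P$ may serve as $f_\e$. By Lemma 3 with $\theta=\Theta=0$, we can fix
$0<w_0\le1$ so that the datum $x_1P$ has an admissible solution $\theta^0$.

We pass from $\theta^{n-1}$ to $\theta^n$ by two applications of Lemma 3.
\begin{itemize}
\item First take $\Theta=0$ and add $w_nP$ to the datum, with
$0<w_n\le w_{n-1}/4$ small.
\item Then take $\Theta$ from Lemma 2, with $p=-w_n/4$ and $p'=-w_n/8$. Take
$f_\e=w_n(e^{-\e^2s}-1)P$ and a small $\e=\e_n\le2^{-n}$.
\end{itemize}
Write $\eta_n$, $\nu_n$, $c_n$ for $J\eta(0)$, $\nu$, $c$ in the second
application, and $\Phi^n$ for the flow of $\theta^n$. Thus
\[
\theta^n(0)=P\Big(x_1+\sum_{j=1}^nw_je^{-\e_j^2s}\Big)+\sum_{j=1}^n\eta_j .
\]
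Choosing first $w_n$ and then $\e_n$ small enough, we arrange the following.
\begin{itemize}
\item[(i)] $\Phi^n_1((-w_n/8,0),t)\ge nt-1/2$.
\item[(ii)] $\theta^n-\theta^{n-1}$ has norm at most $2^{-n}$ in $L^\infty$, in
$C^n([0,1];L^2)$, and at $t=0$ in $L^1$. For $n\ge2$, the space derivatives of order
at most $n$ of $\theta^n-\theta^{n-1}$ and of its velocity are at most $2^{-n}$ on
$\{|x|\le n,\ x_1\le(n-1)t-1\}$.
\item[(iii)] With $Q_n=[-1,-w_n/3]\times[0,1]$, for all $t$,
\[
\|\Phi^n-\Phi^{n-1}\|_{C^1(Q_n)}\le2^{-n}\min(1,c_1,\dots,c_{n-1}).
\]
\item[(iv)] For $s\ge0$ and $-1\le x_1\le-\frac12w_ne^{-\e_n^2s}$,
\[
|\eta_n/P|+|Z(\eta_n/P)|\le\tfrac1{10}\,w_n\e_n^2e^{-\e_n^2s}.
\]
\item[(v)] For $s\ge\e_n^{-2}\log\frac32$, we have
$2e^{-s}\le\nu_nw_n\e_n^2e^{-\e_n^2s}$.
\end{itemize}
Here (i) follows from (b) and Lemma 2. Properties (ii) and (iii) follow from (a)
and (c); the set in (ii) lies to the left of $\gamma(t)$ by (i) at the previous
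stage. Property (v) is clear. For (iv) we use (\ref{tail}), which bounds the left
side by
\[
C\exp\big(2(1+s)^{5/4}-\tfrac14D^2\e_n^{-4/3}\big).
\]
In the stated region, $D\ge w_n/8$ if $s\le4/\e_n$, and $D\ge s/2$ otherwise. Since
$5/4<4/3$, (iv) holds for small $\e_n$.

By (ii), $\theta^n$ converges uniformly to a function
$\theta\in C^\infty([0,1];L^2)$. It is bounded in $L^1\cap L^\infty$, since each
$\theta^n$ conserves these norms. The sets in (ii) exhaust $\R^2\times(0,1]$. So
$\theta$ and $u[\theta]$ are smooth there, and they solve QG. By (iii), $\Phi^n$
converges in $C^1$ on each $Q_j$ to a map $\Phi$. Its trajectories follow
$u[\theta]$ for $t>0$, and
\begin{equation}\label{transp}
\Phi(x,0)=x,\qquad\theta(\Phi(x,t),t)=\theta(x,0).
\end{equation}

\medskip\noindent\emph{Step 5. The front.}
For $s\ge0$ let $\beta(s)=\sum_{n\ge1}w_ne^{-\e_n^2s}\le1/3$. By (iv), in the region
$-2\beta\le x_1\le-\beta/2$ we have
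\[
\theta(\cdot,0)=P\,(x_1+\beta+g),\qquad |g|+|Zg|\le|\beta'|/10\le\beta/10 .
\]
Hence $\theta(\cdot,0)$ vanishes there on a $C^1$ curve $x_1=\xi(s)$, along which
$\p_1\theta(\cdot,0)\ne0$. Moreover $\xi'\ge|\beta'|/2>0$, $\xi(0)\le-w_1/2$, and
$\xi\to0$ as $s\to\infty$. Let $\Gamma$ be the part of this curve over
$[-w_1/3,0)$, written as a graph $x_2=f(x_1)$. Let $\Gamma_n\subset Q_{n+1}$ be its
part over $[-w_n/3,-w_{n+1}/3]$.

On $\Gamma_n$ we have $w_ne^{-\e_n^2s}\le\beta\le2|x_1|\le2w_n/3$, so (v) applies.
It shows that $f=e^{-s}$ and $|f'|=e^{-s}/\xi'$ are at most $\nu_n$. By (d) and
(iii), on $\Gamma_n$,
\begin{equation}\label{graph}
\frac d{dx_1}\Phi_1((x_1,f(x_1)),t)\ge(1-2^{-n})c_n>0,\qquad 0\le\Phi_2\le2^{1-n}.
\end{equation}
For $n\ge2$, the point $z=(-w_{n-1}/8,0)$ belongs to $Q_n$ and lies to the left of
$\Gamma_n$. The flow $\Phi^n$ preserves the order of the points of the axis. So
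(d), (iii) and (i) give, for $x\in\Gamma_n$,
\[
\Phi_1(x,t)\ge\Phi^n_1((x_1,0),t)-2\ge\Phi_1^{n-1}(z,t)-3\ge(n-1)t-4 .
\]

Choose $a>0$ larger than the abscissa of the left endpoint of $\Phi(\Gamma,t)$ for
all $t\in[0,1]$. For each $t>0$, the curve $\Phi(\Gamma,t)$ then contains a graph
$x_2=\phi(x_1,t)$ over $[a,\infty)$, with $\phi$ continuous. We have $\phi>0$,
because for $t>0$ the velocity is smooth and tangent to the axis. By
(\ref{transp}), $\theta=0$ and $\nabla\theta\ne0$ on this graph. As its tangent is
never vertical, $\p_2\theta\ne0$ there, and $\phi$ is smooth by the implicit
function theorem. By oddness, $x_2=-\phi$ is a regular level curve as well.

Finally, fix $n$. For small $t$, the image of the compact arc
$\Gamma_1\cup\dots\cup\Gamma_n$ lies in $x_1<a$. Then (\ref{graph}) gives
$\phi(\cdot,t)\le2^{-n}$ on $[a,\infty)$. So $\phi\to0$ uniformly as $t\to0$.
Reversing time proves Theorem 4. \qed

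\medskip
The two curves in Theorem 4 carry the same temperature, as the arms of a saddle
do. We do not know whether curves with different temperatures can collapse, or
whether a sharp front can form from a periodic or Schwartz datum. Any such front
must obey (\ref{nec}).

\end{document}
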